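\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B(X)}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\dm}{\,{\rm d}m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Operator means and the peripheral spectrum]{On operator means, the peripheral spectrum and the exact growth of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A growth restriction on the rotated means of a Banach space operator $T$ implies a best possible bound $\|T^n\|\le W_n$. Under a regularity assumption, we determine the exact asymptotic factor by which this bound improves when the peripheral spectrum of $T$ lies in a given closed set $E$. For ergodic means the factor is the normalized length of $E$. This gives the optimal form of theorems of Nevanlinna and of Aleman and Suciu, and the best constant under the Kreiss condition. In general the factor is a capacity of $E$, which for Ces\`aro means of order less than one is comparable to a Riesz capacity.
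\end{abstract}

\maketitle

\section{Introduction}

Let $\x$ be a complex Banach space and $\B$ the algebra of its bounded linear operators. The peripheral spectrum of $T\in\B$ is $\sigma_u(T)=\sigma(T)\cap\T$, and $m$ is the normalized arclength measure on the unit circle $\T$. By a family of means we understand power series
$$f_s(z)=\sum_{j\ge0}t_{sj}z^j,\qquad t_{sj}\ge0,\qquad f_s(1)=1,$$
where $s$ runs through an unbounded subset of $[0,\infty)$. We study the powers of operators which obey a restriction
\begin{equation}\label{G}
\|f_s(\lambda T)\|\le w_s\quad\text{for all $s$ and all }\lambda\in\T.
\end{equation}
For the Abel means $f_s(z)=(1+s(1-z))^{-1}$, $s>0$, and $w_s=u(1+1/s)$, this is the resolvent condition
\begin{equation}\label{res}
\|(T-\zeta I)^{-1}\|\le\frac{u(|\zeta|)}{|\zeta|-1},\qquad|\zeta|>1.
\end{equation}
For $u\equiv K$ it is the Kreiss condition with constant $K$.

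The Kreiss condition gives $\|T^n\|=O(n)$, and Nevanlinna [N2] proved that $\|T^n\|=o(n)$ if in addition $m(\sigma_u(T))=0$. Examples with linear growth and peripheral spectrum of positive measure go back to [Sh], [N1] and [N2]. Aleman and Suciu [AS, Theorem 4.1] extended Nevanlinna's theorem to general means, assuming \eqref{G} both for the means and for their backward iterates. Under \eqref{res}, with $u$ decreasing, their conclusion is $\|T^n\|=o(nu(\frac n{n-1}))$.

Two other lines of work are close to this one. El-Fallah and Ransford [FR] found the extremal order of growth under the stronger hypothesis $\|(T-\zeta I)^{-1}\|\le C/{\rm dist}(\zeta,E)$, $|\zeta|>1$. On Hilbert and UMD spaces, the Kreiss condition gives sublinear growth without any spectral hypothesis; see [BM], [CCEL], [Cu] and, for a polynomial gain, [Ar].

Our aim is to find the exact growth permitted by \eqref{G} and by an arbitrary prescribed peripheral spectrum. The answer involves two objects, both introduced in Section 2:

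1) A sequence $\{W_n\}$, computed from all \emph{products} of rotated means. It is the best bound for $\|T^n\|$ which follows from \eqref{G} alone.

2) A capacity $\capa(E)$, which records the shape of the Taylor coefficients of these products near a distant index. It is defined whenever this shape has a limit, in which case we call \eqref{G} regular.

\medskip
Section 3 contains an estimate that needs no regularity. It makes the theorem of Aleman and Suciu quantitative under weaker hypotheses, and it dispenses with the backward iterate when the coefficients vary slowly.

The main result, Theorem \ref{main}, is proved in Section 4. For every regular restriction and every nonempty closed set $E\subset\T$, it states that
$$\max\Big\{\limsup_{n\to\infty}\frac{\|T^n\|}{W_n}:\ T\text{ obeys \eqref{G}},\ \sigma_u(T)=E\Big\}=\capa(E).$$
For ergodic means $\capa(E)=m(E)$. This covers \eqref{res} for every $u$ with $\inf u>1$, however fast it grows, as well as the Borel means, the binomial means and the Ces\`aro means of order greater than one. For all these, $m(E)=0$ is necessary and sufficient for the conclusion $\|T^n\|=o(W_n)$, and no rate can be added to this conclusion. The gain over [AS] can be large: for $u(r)=2e^{1/(r-1)}$, the bound $o(ne^n)$ is replaced by $o(W_n)$ with $W_n=O(\sqrt n\,e^{2\sqrt n})$.

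Section 5 treats the classical conditions. Under the Kreiss condition with constant $K>1$ we obtain
$$\limsup_{n\to\infty}\frac{\|T^n\|}{n}\le m(\sigma_u(T))\,\min_{k\ge1}\,(k-1)!\Big(\frac{eK}{k}\Big)^k,$$
and equality is attained for every $K$ and every peripheral spectrum.

We then turn to means which need not be ergodic. Li and Li [LL] recently answered questions from [MSZ] and [AS] by constructing a uniformly Kreiss bounded weighted shift with linear growth. Its peripheral spectrum is the whole circle. We show that a closed set is the peripheral spectrum of a uniformly Kreiss bounded operator with linear growth precisely when it has positive measure. For Ces\`aro means of order $\alpha<1$, measure zero is no longer sufficient for $\|T^n\|=o(W_n)$, and the exact condition is the vanishing of a Riesz capacity. For strongly Ces\`aro bounded operators it is no longer necessary, and the exact condition is that $E$ has empty interior.

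\section{Preliminaries and terminology}

We write $\hat h(j)$ for Taylor and Fourier coefficients, and $\|h\|_A=\sum_j|\hat h(j)|$ for the norm of the Wiener algebra $A(\T)$. Smooth means $C^\infty$.

\subsection{The extremal sequence}
Let $\s$ be the set of all finite products
$$g(z)=\prod_{i=1}^k\frac{f_{s_i}(\lambda_iz)}{w_{s_i}},\qquad\lambda_i\in\T,$$
including the empty product $1$, and put
$$W_j=\Big(\sup_{g\in\s}|\hat g(j)|\Big)^{-1},\qquad j\ge0.$$
Replacing every $\lambda_i$ by $1$ gives nonnegative coefficients and does not decrease their moduli. Hence $W_{j+k}\le W_jW_k$.

We call \eqref{G} \emph{admissible} if

\smallskip
(A1) for every $s_0$ there is $r>1$ such that $f_s(r)\le w_s$ for all $s\le s_0$;

(A2) $W_1<\infty$ and $W_j^{1/j}\to1$.
\smallskip

\noindent For a sequence of means, (A1) holds as soon as each $w_s>1$ and each $f_s$ is analytic across $\T$. Admissibility is assumed throughout, except in Section 3. It gives $W_j\ge W_0=1$. We denote by $\cl$ the class of all Banach space operators with spectral radius at most one which satisfy \eqref{G}.

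For $a=(a_n)_{n\ge0}\in\ell^1$ put
$$\|a\|_\s=\sup_{g\in\s}\Big|\sum_na_n\hat g(n)\Big|.$$
This construction is in the spirit of the extremal algebras of numerical range theory [BD]. Since $\s$ is invariant under rotations,
\begin{equation}\label{norm}
\sup_n\frac{|a_n|}{W_n}\le\|a\|_\s\le\sum_n\frac{|a_n|}{W_n}.
\end{equation}
Let $B$ be the backward shift, $(Ba)_n=a_{n+1}$. Every power series in $B$ acts on the space $c_{00}$ of finitely supported sequences.

\begin{lemma}\label{model}
(i) If $T\in\cl$ then $\|T^j\|\le W_j$ for all $j$.

(ii) Give $c_{00}$ a norm for which all $g(B)$, $g\in\s$, are contractions. Let $\x_d$ be the subspace of sequences supported in $[0,d]$. Then $T=\bigoplus_dB|\x_d$, acting on the $\ell^2$-sum of the spaces $\x_d$, belongs to $\cl$.

(iii) The norm $\|\cdot\|_\s$ has this property, and the resulting operator satisfies $\|T^j\|=W_j$ for all $j$.
\end{lemma}

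\begin{proof}
For $T\in\cl$ and $g\in\s$ we have $\|g(\lambda T)\|\le1$ and $\hat g(j)T^j=\int g(\lambda T)\bar\lambda^j\dm(\lambda)$. This gives (i).

In (ii) each summand is nilpotent and belongs to $\cl$. Hence $\|T^j\|\le W_j$, and $T$ has spectral radius at most one by (A2). The series $f_s(\lambda T)$ converge in norm and act on each summand separately, so \eqref{G} holds.

Finally, $g(B)$ is a contraction for $\|\cdot\|_\s$ because $g\s\subset\s$. The unit vectors satisfy $\|e_j\|_\s=1/W_j$ and $B^je_j=e_0$, which proves (iii).
\end{proof}

\subsection{A regularity assumption}
We call an admissible restriction \emph{regular} if the limit
\begin{equation}\label{N}
N(p)=\lim_{j\to\infty}W_j\sup_{g\in\s}|\widehat{pg}(j)|
\end{equation}
exists for every trigonometric polynomial $p$. This is a condition on the means and the weights, different from the regularity of operator sequences considered in [AS].

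Taking $p(z)=z$ and using (A2), we get $W_j/W_{j-1}\to1$. It follows that $N(zp)=N(p)$ and $N(p)\le\|p\|_A$. Averaging over the rotations of $g$ gives $|\hat p(0)|\le N(p)$. Thus $N$ extends continuously to $A(\T)$, and
\begin{equation}\label{module}
N(\psi\chi)\le\|\psi\|_A\,N(\chi),\qquad\psi,\chi\in A(\T).
\end{equation}
For an open set $U\subset\T$ and a closed set $E\subset\T$ we define
\begin{align*}
c(U)&=\sup\{|\hat\chi(0)|:\ \chi\text{ smooth},\ \supp\chi\subset U,\ N(\chi)\le1\},\\
\capa(E)&=\inf\{c(U):\ U\supset E\}.
\end{align*}

To state a convenient sufficient condition, put for a power series $h$
$$[h]=\sup_{g\in\s}\ \sup_{j\ge0}\ W_j|\widehat{hg}(j)|.$$
This is a rotation invariant seminorm, possibly infinite. It satisfies
\begin{equation}\label{br}
[f_s]\le w_s,\qquad[h]\le\sum_j|\hat h(j)|W_j,\qquad[h]\le[H]\ \text{ if }|\hat h|\le\hat H.
\end{equation}
An admissible restriction will be called \emph{ergodic} if
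$$[(1-z)f_s]=o(w_s),\qquad s\to\infty.$$
By Lemma \ref{model}(iii) and Cauchy's inequality, this holds in particular when $\|(I-T)f_s(T)\|=o(w_s)$ uniformly for $T\in\cl$.

\begin{proposition}\label{erg}
An ergodic restriction is regular, with $N(p)=\|p\|_\infty$. Consequently $c(U)=m(U)$ and $\capa(E)=m(E)$.
\end{proposition}

\begin{proof}
Let $\eps>0$. We claim that there is $j_0$ such that to every $g\in\s$ there corresponds $\lambda\in\T$ with
\begin{equation}\label{flat}
W_j|\hat g(j)-\lambda\hat g(j-1)|\le\eps,\qquad j\ge j_0.
\end{equation}
Choose $s_0$ with $[(1-z)f_s]\le\eps w_s$ for $s>s_0$. If $g$ has a factor with $s_i>s_0$, then \eqref{flat} holds for all $j$ with $\lambda=\lambda_i$. Otherwise (A1) gives $|\hat g(j)|\le r^{-j}$, and the claim follows from (A2).

Taking suprema over $g$ gives $|1-W_j/W_{j-1}|\le\eps$, so $W_j/W_{j-1}\to1$. If $p$ has degree $L$, iteration of \eqref{flat} now yields, for large $j$ and all $g\in\s$,
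$$W_j|\widehat{pg}(j)-p(\bar\lambda)\hat g(j)|\le2L\eps\|p\|_A.$$
Hence the upper limit in \eqref{N} is at most $\|p\|_\infty$. For the lower limit, choose $g$ with $W_j|\hat g(j)|>1-\eps$. By rotating $g$ we can give $\lambda$ any value, in particular one with $|p(\bar\lambda)|=\|p\|_\infty$.
\end{proof}

\subsection{Some ergodic means}
Put $A_n^\alpha=\binom{n+\alpha}{n}$. The Ces\`aro means of order $\alpha>0$ are
$$M_n^{(\alpha)}(z)=\frac1{A_n^\alpha}\sum_{j=0}^nA_{n-j}^{\alpha-1}z^j.$$

\begin{proposition}\label{list}
Suppose that $\inf_sw_s>1$. Then \eqref{G} is admissible and ergodic for

(i) the Abel means, with arbitrary $w_s$;

(ii) the Ces\`aro means of real order $\alpha>1$, if $w_{n+1}/w_n\to1$;

(iii) the Borel means $e^{s(z-1)}$, $s>0$, and the binomial means $2^{-s}(1+z)^s$, $s\in\N$, if $\log w_s=o(s)$.
\end{proposition}

\begin{proof}
Condition (A1) is clear. Condition (A2) follows from $W_j\le w_s/t_{sj}$. In (i) this reads
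\begin{equation}\label{abel}
W_j\le(1+s)(1+1/s)^jw_s,\qquad s>0.
\end{equation}
In the other cases take $s=j$, or $s=2j$ for the binomial means. It remains to check ergodicity.

(i) Since $(1-z)f_s=(1-f_s)/s$, we have $[(1-z)f_s]\le(1+w_s)/s$.

(ii) Put $\eps_L=\sup_{l\ge0}A_l^{\alpha-2}/A_{l+L}^{\alpha-1}$. Then $\eps_L\to0$, because $A_l^{\alpha-1}$ increases to infinity and $A_l^{\alpha-2}/A_l^{\alpha-1}\to0$. For $1\le j\le n+1$,
$$|t_{nj}-t_{n,j-1}|=\frac{A_{n+1-j}^{\alpha-2}}{A_n^\alpha}\le\eps_L\frac{A_{n+L+1}^\alpha}{A_n^\alpha}\,t_{n+L+1,j}.$$
As $t_{n0}\to0$, \eqref{br} gives $\limsup_n[(1-z)f_n]/w_n\le\eps_L$ for every $L$.

(iii) The ratio $t_{s,j-1}/t_{sj}$ equals $j/s$, respectively $j/(s+1-j)$. Given $\eps>0$, there is therefore $\eps'>0$ such that $|t_{sj}-t_{s,j-1}|\le\eps t_{sj}$ whenever $s$ is large and $|j-f_s'(1)|\le\eps's$. By Chernoff's bound, the moduli of the remaining coefficients of $(1-z)f_s$ have sum $O(e^{-cs})$ for some $c>0$. Since $W_j=O(e^{\delta j})$ for each $\delta>0$, the Cauchy--Schwarz inequality bounds their sum with weights $W_j$ by $O(e^{-cs/2}f_s(e^{2\delta})^{1/2})$. This tends to zero if $\delta$ is small. By \eqref{br}, $[(1-z)f_s]\le\eps w_s+o(1)$.
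\end{proof}

\section{A quantitative Nevanlinna theorem}

In this section $\{f_n\}$ is an arbitrary sequence of means and $T_{n\lambda}=f_n(\lambda T)$. As in [AS], the series defining $T_{n\lambda}$ is understood to converge and to be the Fourier series of its sum. Thus \eqref{G} gives Cauchy's inequality $t_{nj}\|T^j\|\le w_n$. Under a Tauberian condition this improves by the factor $m(\sigma_u(T))$. Terms with negative index are read as zero.

\begin{theorem}\label{taub}
Suppose that $\|T_{n\lambda}\|\le w_n$ for $\lambda\in\T$. Let $j_n\ge0$ be integers such that, for each fixed $k\in\Z$,
\begin{equation}\label{tc}
|t_{n,j_n+k}-t_{n,j_n+k-1}|\,\|T^{j_n+k}\|=o(w_n).
\end{equation}
Then
$$\limsup_{n\to\infty}\frac{t_{nj_n}\|T^{j_n}\|}{w_n}\le m(\sigma_u(T)).$$
Condition \eqref{tc} is automatic if $t_{n,j_n+k}/t_{nj_n}\to1$ for each $k\in\Z$.
\end{theorem}

\begin{proof}
Let $\eps>0$. Choose a continuous function $0\le\chi\le1$, equal to $1$ near $\{\bar\lambda:\lambda\in\sigma_u(T)\}$, with $\int\chi\dm<m(\sigma_u(T))+\eps$. Approximating the continuous function $(1-\chi(\lambda))(I-\lambda T)^{-1}$ by its Fej\'er means, we find $P(\lambda)=\sum_{|k|\le L}\lambda^{-k}P_k$ with
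$$\int\|I-(I-\lambda T)P(\lambda)\|\dm(\lambda)<m(\sigma_u(T))+\eps.$$
The $j$th Fourier coefficient of the identity
$$T_{n\lambda}=T_{n\lambda}\big(I-(I-\lambda T)P(\lambda)\big)+T_{n\lambda}(I-\lambda T)P(\lambda)$$
gives
$$t_{nj}\|T^j\|\le(m(\sigma_u(T))+\eps)w_n+\sum_{|k|\le L}|t_{n,j+k}-t_{n,j+k-1}|\,\|T^{j+k}\|\,\|P_k\|.$$
This proves the first assertion. The second follows from Cauchy's inequality.
\end{proof}

If $0<d_n=\sum_jjt_{nj}<\infty$, the backward iterate $T_n^{(-1)}$ of [AS] is the mean with coefficients $t_{nk}^{(-1)}=d_n^{-1}\sum_{j>k}t_{nj}$.

\begin{corollary}\label{AS}
Suppose that $\|T_{n\lambda}^{(-1)}\|\le w_n$ for $\lambda\in\T$, and that $1+\sup_\lambda\|T_{n\lambda}\|=o(d_nw_n)$. Then
$$\limsup_{n\to\infty}\ \sup_{j\ge0}\ \frac{t_{nj}^{(-1)}\|T^j\|}{w_n}\le m(\sigma_u(T)).$$
\end{corollary}

\begin{proof}
We have $t_{n0}^{(-1)}\le1/d_n$ and $t_{n,k-1}^{(-1)}-t_{nk}^{(-1)}=t_{nk}/d_n$ for $k\ge1$. By Cauchy's inequality for $T_{n\lambda}$, the backward iterates satisfy \eqref{tc} for every choice of $\{j_n\}$.
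\end{proof}

Theorem 4.1 of [AS] follows from the case in which $d_n\to\infty$, $\{w_n\}$ increases, $\|T_{n\lambda}\|\le w_n$ and $m(\sigma_u(T))=0$.

\section{Operators with prescribed peripheral spectrum}

\begin{theorem}\label{main}
Let \eqref{G} be regular, and let $E\subset\T$ be closed and nonempty.

(i) If $T\in\cl$ and $\sigma_u(T)\subset E$, then
$$\limsup_{n\to\infty}\frac{\|T^n\|}{W_n}\le\capa(E).$$

(ii) Equality holds for some $T\in\cl$ with $\sigma_u(T)=E$, acting on a separable reflexive space.

(iii) Suppose that $c(U)>\capa(E)$ for every open $U\supset E$, as is the case when $\capa(E)=0$. Given $\eps_n\to0$, the operator in (ii) can be chosen so that $\|T^n\|\ge(\capa(E)+\eps_n)W_n$ for infinitely many $n$.

If $W_n\asymp n^\theta$ for some $\theta\ge0$, one can have a limit in (ii), and the inequality in (iii) for all large $n$.
\end{theorem}

If $E\ne\T$, every open set containing $E$ has measure greater than $m(E)$. Proposition \ref{erg} therefore gives the following optimal form of Nevanlinna's theorem. It applies to all the means in Proposition \ref{list}.

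\begin{corollary}\label{sharp}
Let \eqref{G} be ergodic. Then every $T\in\cl$ satisfies
$$\|T^n\|\le\big(m(\sigma_u(T))+o(1)\big)W_n,\qquad n\to\infty.$$
For every nonempty closed $E\subset\T$, the constant $m(E)$ is attained by an operator with $\sigma_u(T)=E$. If $E\ne\T$, the term $o(1)$ cannot be replaced by any null sequence independent of the operator.
\end{corollary}

The bound for $u(r)=2e^{1/(r-1)}$ quoted in the introduction follows from \eqref{abel} with $s=\sqrt j$. The rest of this section contains the proof of Theorem \ref{main}.

\subsection{The upper estimate}
We attach to $T$ a distribution supported on its peripheral spectrum, a device familiar from the Katznelson--Tzafriri theorem [KT].

Choose functionals $\ell_j$ of norm one on $\B$ with $\ell_j(T^j)=\|T^j\|$. Pass to a subsequence which realizes the upper limit in (i) and along which
$$b_k=\lim_j\ell_j(T^{j+k})/W_j$$
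exists for every $k\in\Z$. Then $|b_k|\le1$, and we have to show that $b_0\le\capa(E)$. Define a distribution $\beta$ on $\T$ by $\langle\beta,\psi\rangle=\sum_k\hat\psi(k)b_k$, so that $\hat\beta(-k)=b_k$.

Let $\psi$ be smooth and vanish near $E$, and put $H(\lambda)=\psi(\lambda)(\lambda I-T)^{-1}$. Then $\hat\psi(k)I=\hat H(k-1)-T\hat H(k)$, so that
$$\sum_{|k|\le L}\hat\psi(k)T^{j+k}=T^{j-L}\hat H(-L-1)-T^{j+L+1}\hat H(L).$$
Applying $\ell_j/W_j$ and letting $j\to\infty$, we obtain
$$\Big|\sum_{|k|\le L}\hat\psi(k)b_k\Big|\le\|\hat H(-L-1)\|+\|\hat H(L)\|.$$
The right side tends to zero as $L\to\infty$. Hence $\supp\beta\subset E$.

Next let $q$ be a trigonometric polynomial and $p=\beta*q$. For $g\in\s$, the operator
$$\int g(\lambda T)q(\lambda)\bar\lambda^j\dm(\lambda)=\sum_k\hat q(-k)\hat g(j+k)T^{j+k}$$
has norm at most $\|q\|_{L^1}$. Along our subsequence, its image under $\ell_j$ is $W_j\widehat{pg}(j)+o(1)$, uniformly in $g$. Thus $N(\beta*q)\le\|q\|_{L^1}$. By approximation in $A(\T)$, the same holds for smooth $q$.

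Given an open set $U\supset E$, let $q$ be a smooth probability density supported close to $1$. Then $\chi=\beta*q$ is smooth and supported in $U$, with $N(\chi)\le1$ and $\hat\chi(0)=b_0$. So $b_0\le c(U)$, which proves (i).

\subsection{Test vectors}
We want to reverse this argument, starting from $\chi$. The sequence $\{W_n\}$ may grow at a quasianalytic rate, so the Fourier coefficients of $\chi$ need not decay fast enough to be used directly. We damp them with the Poisson weights
$$\pi_\tau(n)=e^{-\tau}\tau^n/n!$$
and estimate the resolvent by Borel summation.

\begin{lemma}\label{tame}
There are an infinite set $J\subset\N$, numbers $\tau_j$ with $\tau_j/j\to1$, and a constant $C$ such that
\begin{equation}\label{touch}
\frac{\pi_{\tau_j}(n)}{W_n}\le C\,\frac{\pi_{\tau_j}(j)}{W_j},\qquad n\ge0,\quad j\in J.
\end{equation}
If $W_n\asymp n^\theta$, one can take for $J$ the set of all positive integers.
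\end{lemma}

\begin{proof}
For a positive integer $\tau$, let $j(\tau)$ maximize $\pi_\tau(n)/W_n$ over $n$. By (A2),
$$\pi_\tau(j(\tau))\ge\pi_\tau(\tau)/W_\tau=e^{-o(\tau)}.$$
Chernoff's bound then forces $j(\tau)/\tau\to1$. Let $J$ be the range of $j(\cdot)$, and let $\tau_j$ be any preimage of $j$.

If $W_n\asymp n^\theta$, take $\tau_j=j$. For $n\ge j/2$ the ratio $W_j/W_n$ is bounded and $\pi_j(n)\le\pi_j(j)$. For $n<j/2$ the ratio $\pi_j(n)/\pi_j(j)$ is exponentially small in $j$.
\end{proof}

For a smooth function $\chi$ and $j\in J$, write $\tau=\tau_j$ and define the sequence $a=a(\chi,j)$ by
$$a_n=W_j\,\frac{\pi_\tau(n)}{\pi_\tau(j)}\,\hat\chi(j-n),\qquad n\ge0.$$
It decays faster than any exponential. Hence $R_\zeta a=\sum_{l\ge0}\zeta^{-l-1}B^la$ is defined for all $\zeta\ne0$.

\begin{lemma}\label{borel}
Let $D\subset\C\setminus\{0\}$ be compact, and suppose that $\re(\lambda/\zeta)<1$ for $\lambda\in\supp\chi$ and $\zeta\in D$. Put $\psi_\zeta(\lambda)=\chi(\lambda)/(\zeta-\lambda)$. Then, as $j\to\infty$ in $J$,
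$$\limsup\ \sup_{\zeta\in D}\|R_\zeta a(\chi,j)\|_\s\le\sup_{\zeta\in D}N(\psi_\zeta).$$
Moreover, $\limsup\|a(\chi,j)\|_\s\le N(\chi)$ for every smooth $\chi$.
\end{lemma}

\begin{proof}
Put
$$\Phi_n(\xi)=\sum_{l\ge0}\frac{\pi_\tau(n+l)}{\pi_\tau(n)}\xi^l,\qquad\psi_{n,\zeta}(\lambda)=\chi(\lambda)\,\zeta^{-1}\Phi_n(\lambda/\zeta).$$
Then
\begin{equation}\label{Ra}
(R_\zeta a)_n=W_j\,\frac{\pi_\tau(n)}{\pi_\tau(j)}\,\hat\psi_{n,\zeta}(j-n).
\end{equation}
We have $\Phi_0(\xi)=e^{\tau\xi}$, and the beta integral gives
\begin{equation}\label{Phi}
\Phi_n(\xi)=n\int_0^1(1-v)^{n-1}e^{\tau v\xi}\,{\rm d}v,\qquad n\ge1.
\end{equation}
Choose $0<\delta<1/4$ with $\re(\lambda/\zeta)\le1-3\delta$ on $\supp\chi\times D$. In the half-plane $\re\xi\le1-2\delta$ we have $|\Phi_n(\xi)|\le\Phi_n(1-2\delta)$. The constants below do not depend on $j$, $n$ or $\zeta\in D$.

Suppose first that $n-1<(1-\delta)\tau$. Splitting the series at $l=\delta\tau/2$ and using Chernoff's bound, we get
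$$\pi_\tau(n)\Phi_n(1-2\delta)\le(1-2\delta)^{\delta\tau/2}+\sum_{i<(1-\delta/2)\tau+1}\pi_\tau(i)\le Ce^{-c\tau}.$$
Also $W_j/\pi_\tau(j)=e^{o(\tau)}$, by (A2) and Stirling's formula. Hence the sum of $|(R_\zeta a)_n|$ over these $n$ tends to zero, uniformly on $D$.

Suppose now that $n-1\ge(1-\delta)\tau$. Using $1-v\le e^{-v}$ in \eqref{Phi}, we find
$$\Phi_n(1-2\delta)\le\frac n{n-1-(1-2\delta)\tau}\le\frac{n}{\delta(n-1)}\le\frac2\delta.$$
By Cauchy's estimates, the functions $\psi_{n,\zeta}$ are bounded in $C^2(\T)$. So \eqref{touch} and \eqref{Ra} give
$$|(R_\zeta a)_n|/W_n\le C(1+|n-j|)^{-2}.$$

Finally let $n=j+k$ with $k$ fixed. Then $\pi_\tau(n)/\pi_\tau(j)\to1$. The substitution $v=y/n$ in \eqref{Phi} and dominated convergence show that $\Phi_n(\xi)\to(1-\xi)^{-1}$, locally uniformly in $\re\xi<1$. Therefore $(R_\zeta a)_{j+k}/W_j\to\hat\psi_\zeta(-k)$, uniformly on $D$.

Let $\zeta_j\to\zeta$ in $D$ along a subsequence of $J$, and let $p_L$ be the $L$th Fourier partial sum of $\psi_\zeta$. The last three paragraphs and \eqref{norm} yield
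$$\|R_{\zeta_j}a\|_\s\le W_j\sup_{g\in\s}|\widehat{p_Lg}(j)|+C/L+o(1).$$
The upper limit is thus at most $N(p_L)+C/L$, which tends to $N(\psi_\zeta)$ as $L\to\infty$. Since $D$ is compact, the first assertion follows.

The second follows in the same way from $|a_n|/W_n\le C|\hat\chi(j-n)|$ and $a_{j+k}/W_j\to\hat\chi(-k)$.
\end{proof}

\subsection{The extremal operator}
Let $U_i$ be the open $1/i$-neighborhood of $E$ in $\T$. Choose smooth functions $\chi_i$, supported in $U_i$, with
$$N(\chi_i)<1,\qquad|\hat\chi_i(0)|\ge\capa(E)-1/i.$$
In the situation of (iii), choose them with $|\hat\chi_i(0)|>\capa(E)$.

Cover $\T\setminus E$ by the interiors of countably many closed discs $D_l\subset\{1/2\le|\zeta|\le2\}$, so small that $\re(\lambda/\zeta)<1$ on $E\times D_l$. If $E=\T$ there are no discs, and the conditions involving them are void. Choose smooth functions $\eta_l$, equal to $1$ near $E$, such that the same inequality holds on $\supp\eta_l\times D_l$. Put
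$$M_l=1+\sup_{\zeta\in D_l}\|\eta_l/(\zeta-\cdot)\|_A.$$
If $\eta_l=1$ on $U_i$, then \eqref{module} gives $N(\chi_i/(\zeta-\cdot))\le M_l-1$ for $\zeta\in D_l$. The point is that this bound does not depend on $i$.

By Lemma \ref{borel} there are $j_1<j_2<\cdots$ such that, for $j\in J$ with $j\ge j_i$, the sequence $a=a(\chi_i,j)$ satisfies
\begin{equation}\label{strict}
\|a\|_\s<1,\qquad\sup_{\zeta\in D_l}\|R_\zeta a\|_\s<M_l\quad\text{whenever $l\le i$ and $\eta_l=1$ on $U_i$.}
\end{equation}
In the situation of (iii) we also require $\capa(E)+\eps_j\le|\hat\chi_i(0)|$ for $j\ge j_i$.

For $j\in J$ with $j_i\le j<j_{i+1}$, put $i(j)=i$. Let $a^j\in c_{00}$ be a truncation of $a(\chi_i,j)$, made so far beyond the index $j$ that \eqref{strict} still holds. This is possible because $\|R_\zeta b\|_\s\le4\sum_n2^n|b_n|$ for $|\zeta|\ge1/2$. For fixed $l$, the bound on $D_l$ in \eqref{strict} applies to all but finitely many of the $a^j$. After enlarging $M_l$, we may assume that it applies to all of them.

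Define a new norm on $c_{00}$ by
$$\|b\|_*=\max\Big\{\|b\|_\s,\ \sup_l\ \sup_{\zeta\in D_l}\frac{\|R_\zeta b\|_\s}{M_l}\Big\}.$$
It is finite, since $M_l\ge1$ and $|\zeta|\ge1/2$. The operators $g(B)$, $g\in\s$, commute with $R_\zeta$, so they are contractions for this norm. Moreover $\|a^j\|_*\le1$, and by \eqref{norm}
\begin{equation}\label{low}
\|B^ja^j\|_*\ge|(a^j)_j|=|\hat\chi_{i(j)}(0)|\,W_j.
\end{equation}

We claim that $R_\omega=(\omega I-B)^{-1}$ is bounded for $\|\cdot\|_*$ when $\omega\in\T\setminus E$. Choose $l$ and $0<\rho<1$ with $\{|\zeta-\omega|\le\rho\}\subset D_l$, and let $\|b\|_*\le1$. Then $\|R_\omega b\|_\s\le M_l$, and
$$R_\zeta R_\omega b=\frac{R_\omega b-R_\zeta b}{\zeta-\omega}.$$
If $\zeta\in D_k$ and $|\zeta-\omega|\ge\rho$, the $\s$-norm of this vector is at most $(M_l+M_k)/\rho$. If $|\zeta-\omega|\le\rho$, it is at most $2M_l/\rho$, by the maximum principle. Hence $\|R_\omega b\|_*\le2M_l/\rho$, as claimed.

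Apply Lemma \ref{model}(ii) to the norm $\|\cdot\|_*$. This gives an operator in $\cl$ on an $\ell^2$-sum of finite dimensional spaces, and by the claim its peripheral spectrum is contained in $E$. Let $T$ be its $\ell^2$-direct sum with a diagonal unitary operator whose spectrum is $E$. Since $w_s\ge1$, we have $T\in\cl$, and $\sigma_u(T)=E$. By \eqref{low},
$$\|T^j\|\ge|\hat\chi_{i(j)}(0)|\,W_j,\qquad j\in J,\ j\ge j_1.$$
Together with (i) and the last statement of Lemma \ref{tame}, this proves the remaining assertions of Theorem \ref{main}.\qed

\section{Examples}

\subsection{The Kreiss condition}
For $K>1$ put
$$\gamma(K)=\min_{k\ge1}\,(k-1)!\Big(\frac{eK}k\Big)^k.$$
The ratio of consecutive terms is $eK(\frac k{k+1})^{k+1}\ge eK/4$, so $\gamma(K)=eK$ for $K\ge4/e$. Stirling's formula gives $\gamma(K)\sim\sqrt{4\pi e(K-1)}$ as $K\to1$.

\begin{theorem}\label{kreiss}
Under the Kreiss condition with constant $K>1$, the best bound for $\|T^n\|$, $n\ge1$, is
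\begin{equation}\label{WK}
W_n=\min_{k\ge1}\ K^k\,\frac{(n+k)^{n+k}}{n^nk^k}\binom{n+k-1}{n}^{-1}.
\end{equation}
Every such operator satisfies $\limsup_n\|T^n\|/n\le\gamma(K)\,m(\sigma_u(T))$. For every closed $E\subset\T$ there is one with $\sigma_u(T)=E$ and $\lim_n\|T^n\|/n=\gamma(K)\,m(E)$.
\end{theorem}

\begin{proof}
Let $f_s=(1+s(1-z))^{-1}$ and $h=f_{s_1}\cdots f_{s_k}$. Since $\hat h(n)\le1/(1+\max_is_i)$, this coefficient attains its maximum over $[0,\infty)^k$. We show that at a maximum all positive parameters are equal. The argument is of the type used by Hoeffding [Ho] for sums of Bernoulli variables.

If $s_i>0$, differentiation in $s_i$ shows that the $n$th coefficient of $(1-z)f_{s_i}h$ vanishes. Suppose that $s_1\ne s_2$ are both positive, and put $H=f_{s_1}f_{s_2}h$. From
$$f_{s_1}-f_{s_2}=(s_2-s_1)(1-z)f_{s_1}f_{s_2},\qquad s_1f_{s_1}-s_2f_{s_2}=(s_1-s_2)f_{s_1}f_{s_2},$$
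we see that the $n$th coefficients of $(1-z)^2H$ and $(1-z)H$ vanish. Thus $\hat H(n)=\hat H(n-1)=\hat H(n-2)$. On the other hand, up to a positive constant factor, the $\hat H(j)$ are the complete symmetric polynomials in at least two positive numbers $s_i/(1+s_i)$. By the Jacobi--Trudi formula, $\hat H(n-1)^2-\hat H(n)\hat H(n-2)$ is a positive multiple of the Schur polynomial of shape $(n-1,n-1)$ in these numbers. It is therefore positive, a contradiction.

Factors with $s_i=0$ may be dropped, since $K>1$. The $n$th coefficient of $f_s^k$ is $\binom{n+k-1}ns^n(1+s)^{-n-k}$, which is largest at $s=n/k$. This proves \eqref{WK}.

The $k$th term in \eqref{WK} is at least $K^k(1+n/k)$, so only boundedly many $k$ compete for the minimum. For fixed $k$ this term is asymptotic to $n(k-1)!(eK/k)^k$. Hence $W_n/n\to\gamma(K)$. The remaining assertions follow from Propositions \ref{erg} and \ref{list} and Theorem \ref{main}; the case $E=\emptyset$ is trivial.
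\end{proof}

The strong Kreiss condition $\|e^{zT}\|\le Ke^{|z|}$, $z\in\C$, is \eqref{G} for the Borel means with $w_s=K$. Its extremal order of growth is known to be $\sqrt n$; see [LN] and [N1]. Since $f_sf_{s'}=f_{s+s'}$, we have $W_n=Kn!(e/n)^n$. For $K>1$ we therefore obtain
$$\limsup_{n\to\infty}\frac{\|T^n\|}{\sqrt n}\le K\sqrt{2\pi}\,m(\sigma_u(T)),$$
and again equality is attained for every peripheral spectrum.

\subsection{Ces\`aro means of order at most one}
Let $0<\alpha\le1$ and consider
\begin{equation}\label{ces}
\|M_n^{(\alpha)}(\lambda T)\|\le K,\qquad n\ge0,\quad\lambda\in\T.
\end{equation}
For $\alpha=1$ this is uniform Kreiss boundedness [MSZ]. We compute $W_n$ and $N$ only for $K\ge4$. This is no loss for qualitative statements, since $K$ may be increased.

\begin{lemma}\label{cesN}
If $K\ge4$, then \eqref{ces} is regular, $W_j=KA_j^\alpha$ for $j\ge1$, and
\begin{equation}\label{Na}
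N(\chi)=\sup_{d\in\Z,\ \lambda\in\T}\Big|\sum_{l\ge0}A_l^{\alpha-1}\hat\chi(d+l)\lambda^l\Big|,\qquad\chi\in A(\T).
\end{equation}
\end{lemma}

\begin{proof}
The sequence $A_n^\alpha$ is positive, increasing and concave, so $A_{kn}^\alpha\le kA_n^\alpha$. The largest coefficient of $M_n^{(\alpha)}$ is the $n$th one, which equals $1/A_n^\alpha$. Let $g\in\s$ have $k\ge1$ factors, with largest index $n$. If $\hat g(j)\ne0$, then $kn\ge j$, and so
$$|\hat g(j)|\le\frac{K^{-k}}{A_n^\alpha}\le\frac{kK^{-k}}{A_j^\alpha}\le\frac1{KA_j^\alpha}.$$
Equality holds for $g=M_j^{(\alpha)}/K$. This gives $W_j$, and admissibility.

Let $p\ne0$ be a trigonometric polynomial of degree $L$, and let $S$ be the right side of \eqref{Na} for $\chi=p$. The $j$th coefficient of $p(z)M_n^{(\alpha)}(\lambda z)$ is
\begin{equation}\label{coef}
\frac{\lambda^n}{A_n^\alpha}\sum_{l=0}^nA_l^{\alpha-1}\hat p(j-n+l)\bar\lambda^l.
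\end{equation}
For $j>L$ the restriction $l\le n$ has no effect, and the sum vanishes unless $n\ge j-L$. Hence the products with one factor contribute at most $S+o(1)$ to \eqref{N}. Taking $n=j-d$ with $d$ fixed shows that their contribution tends to $S$.

For $k\ge2$ factors we have, as above,
$$W_j|\widehat{pg}(j)|\le(A_j^\alpha/A_{j-L}^\alpha)\,kK^{1-k}S_n,$$
where $S_n$ is the supremum over $j$ and $\lambda$ of the modulus of the sum in \eqref{coef}. Always $S_n\le\|p\|_A$. Also $S_n\le2S$ for $n\ge n_0(p)$: for $\alpha=1$ a block is the difference of two tails, and for $\alpha<1$ we have $A_l^{\alpha-1}\to0$. Since $kK^{1-k}\le1/2$, products with $n\ge n_0$ contribute at most $S+o(1)$. If $n<n_0$ and $\widehat{pg}(j)\ne0$, then $k\ge(j-L)/n_0$, and the contribution is $o(1)$. Thus $N(p)=S$, and \eqref{Na} follows by continuity.
\end{proof}

For $0<\alpha<1$ and a positive measure $\mu$ on $\T$, put $P\mu(z)=\int|z-y|^{-\alpha}\,{\rm d}\mu(y)$. The Riesz capacity of a closed set $E\subset\T$ is
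\begin{align*}
C_\alpha(E)&=\inf\{\|\mu\|:\ P\mu\ge1\text{ on }E\}\\
&=\sup\{\|\mu\|:\ \supp\mu\subset E,\ P\mu\le1\text{ on }\T\}.
\end{align*}
The equality of the two expressions is the classical minimax duality; see [Fu].

\begin{theorem}\label{cesaro}
Let $K\ge4$. For the restriction \eqref{ces},
$$\capa(E)\asymp m(E)\quad\text{if }\alpha=1,\qquad\capa(E)\asymp C_\alpha(E)\quad\text{if }0<\alpha<1,$$
with constants depending only on $\alpha$. If this quantity is zero, then $\|T^n\|=o(n^\alpha)$ whenever $T$ satisfies \eqref{ces} and $\sigma_u(T)\subset E$. If it is positive, some $T$ satisfying \eqref{ces} has $\sigma_u(T)=E$ and $\|T^n\|\asymp n^\alpha$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{cesN}, only the estimates for $\capa(E)$ need proof.

\emph{The case $\alpha=1$.} Letting $d\to-\infty$ in \eqref{Na} gives $N(\chi)\ge\|\chi\|_\infty$, so $\capa(E)\le m(E)$.

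For the converse we use the following case of Kislyakov's correction theorem [Ki]. For $F\in C(\T)$ there is $G\in C(\T)$ with
$$|G|+|F-G|\le2|F|,\qquad m\{F\ne G\}\le\tfrac18m\{F\ne0\},$$
such that all sums $\sum_{k\le j\le l}\hat G(j)\lambda^j$, $\lambda\in\T$, are bounded by $C\|F\|_\infty$, where $C$ is absolute.

Let $m(E)>0$ and let $U\supset E$ be open. Take $0\le F\le1$ supported in $U$, with $F=1$ on $E$ and $m\{F\ne0\}\le2m(E)$. Then $G$ is supported in $U$ and $|\hat G(0)|\ge m(E)/2$. Convolving $G$ with a smooth probability density of small support, we get $c(U)\ge m(E)/(2C)$.

\emph{The case $\alpha<1$.} From now on, constants depend only on $\alpha$. Put $k_a(z)=(1-\bar az)^{-\alpha}$ for $|a|\le1$. The values of $k_a$ lie in the sector $|\arg\xi|\le\pi\alpha/2$, so $\re k_a\asymp|k_a|$. Formula \eqref{Na} becomes
\begin{equation}\label{Nk}
N(\chi)=\sup_{d\in\Z,\ a\in\T}\Big|\int\chi\,\bar z^d\,\overline{k_a}\dm\Big|.
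\end{equation}
If $\mu$ is supported on $E$ and $P\mu\le1$, then $N(\mu*q)\le1$ for every smooth probability density $q$. Hence $\capa(E)\ge C_\alpha(E)$.

The converse is harder, because $\chi$ is complex and the kernel is one-sided. We use a self-improvement argument modeled on the localization and induction in Tolsa's work on analytic capacity [To].

\emph{Step 1: a multiplier estimate.} Let $\nu$ be a positive measure on $\T$ with bounded potential, and put $V=\int k_b\,{\rm d}\nu(b)$. We claim that, if $\chi$ and $\overline V\chi$ are smooth, then
\begin{equation}\label{mult}
\Big|\int\overline V\chi\dm\Big|\le\|\nu\|N(\chi),\qquad N(\overline V\chi)\le C\,(\sup P\nu)\,N(\chi).
\end{equation}
The first inequality is immediate from \eqref{Nk}. For distinct $a,b\in\T$ write
$$k_ak_b=(k_a+k_b)H_{ab},\qquad H_{ab}(z)=\big((1-\bar az)^\alpha+(1-\bar bz)^\alpha\big)^{-1}.$$
By the sector condition, $|H_{ab}(z)|\le C(|z-a|+|z-b|)^{-\alpha}$. Hardy's inequality then gives
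$$\|H_{ab}\|_A\le\tfrac12+\pi\|H_{ab}'\|_{L^1}\le\tfrac12+C\int_0^\infty\frac{x^{\alpha-1}\,{\rm d}x}{(x+|a-b|)^{2\alpha}}\le C|a-b|^{-\alpha}.$$
By \eqref{module} and \eqref{Nk}, we get $|\int\chi\bar z^d\,\overline{k_ak_b}\dm|\le C|a-b|^{-\alpha}N(\chi)$. Integration with respect to $\nu$, which has no atoms, proves \eqref{mult}.

\emph{Step 2: a smoothed potential.} Fix a smooth $\chi_0$ with $N(\chi_0)\le1$. Let $Q$ be the least constant such that
$$\Big|\int\psi\chi_0\dm\Big|\le Q\,\|\psi\|_A\,C_\alpha(\supp(\psi\chi_0))\quad\text{for all smooth }\psi.$$
It is finite, because $m(F)\le C\,C_\alpha(F)$ for every closed set $F$. We shall show that $Q\le C$.

Let $\psi$ be smooth with $\|\psi\|_A\le1$. Put $\chi=\psi\chi_0$ and $F=\supp\chi$, so that $N(\chi)\le1$. Let $\mu$ be any positive measure with $P\mu\ge1$ on $F$. If $\|\mu\|>1/12$, then $|\hat\chi(0)|\le12\|\mu\|$. Otherwise, define
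$$\rho(z)=\inf\Big\{r>0:\ \int(|z-y|+r)^{-\alpha}\,{\rm d}\mu(y)\le\frac1{12}\Big\},\qquad z\in\T.$$
This function is $1$-Lipschitz, at most $1$, and positive on $F$. At $r=\rho(z)$ the integral is at most $1/12$, with equality if $\rho(z)>0$. Put
$$b(y)=\frac y{1+\rho(y)},\qquad V=\int k_{b(y)}\,{\rm d}\mu(y).$$
For $z,y\in\T$ we have $|1-\overline{b(y)}z|\asymp|z-y|+\rho(y)\asymp|z-y|+\rho(z)$. Hence $|V|\le C$ on $\T$. On the open set $\{\rho>0\}$ the function $V$ is smooth, and
\begin{equation}\label{V}
\re V\ge c>0,\qquad|V'|\le C/\rho.
\end{equation}

Let $\nu$ be the integral, with respect to ${\rm d}\mu(y)$, of the harmonic measures on $\T$ of the points $b(y)$, understood as point masses when $\rho(y)=0$. Then $V=\int k_a\,{\rm d}\nu(a)$, $\|\nu\|=\|\mu\|$, and $P\nu\le C\re V\le C$. By \eqref{mult}, $|\int\overline V^l\chi\dm|\le C^l\|\mu\|$ for $l\ge1$. Therefore
\begin{equation}\label{first}
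\Big|\int\chi\,(1-e^{-t\overline V})\dm\Big|\le e^{Ct}\|\mu\|,\qquad t>0.
\end{equation}

\emph{Step 3: localization.} Write $I(x,r)=\{z\in\T:|z-x|\le r\}$. Choose a maximal family of points $x_i\in F$ for which the arcs $I(x_i,\rho_i/100)$ are disjoint, where $\rho_i=\rho(x_i)$. The family is finite. Since $\rho$ is $1$-Lipschitz, the arcs $I(x_i,\rho_i/8)$ cover $F$, we have $\rho\asymp\rho_i$ on $I_i=I(x_i,\rho_i/2)$, and the arcs $I_i$ have bounded overlap. Take smooth functions $0\le\psi_i\le1$, supported in $I(x_i,\rho_i/4)$, with $\sum_i\psi_i=1$ on $F$ and $|\psi_i'|\le C/\rho_i$.

If $z\in F\cap\supp\psi_i$ and $y\notin I_i$, then $|x_i-y|+\rho_i\le6|z-y|$. So the part of $\mu$ outside $I_i$ contributes at most $1/2$ to $P\mu(z)$. It follows that
$$\sum_iC_\alpha(F\cap\supp\psi_i)\le2\sum_i\mu(I_i)\le C\|\mu\|.$$
From \eqref{V} and the elementary inequality $\|h\|_A\le|\hat h(0)|+C(\|h\|_{L^2}\|h'\|_{L^2})^{1/2}$, we obtain $\|\psi_ie^{-t\overline V}\|_A\le C(1+t)e^{-ct}$. The definition of $Q$, applied to the functions $\psi\psi_ie^{-t\overline V}$, now gives
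$$\Big|\int\chi\,e^{-t\overline V}\dm\Big|\le C(1+t)e^{-ct}\,Q\,\|\mu\|.$$

Fix $t$ so that $C(1+t)e^{-ct}\le1/2$. Adding \eqref{first}, we get $|\hat\chi(0)|\le(C+Q/2)\|\mu\|$. This also covers the case $\|\mu\|>1/12$. Taking the infimum over $\mu$ and then varying $\psi$, we find $Q\le C+Q/2$, so $Q\le2C$.

In particular, $|\hat\chi_0(0)|\le C\,C_\alpha(\supp\chi_0)$. Finally, if $P\mu\ge1$ on $E$, then $P(2\mu)\ge1$ on a neighborhood of $E$, by lower semicontinuity. Hence $\capa(E)\le C\,C_\alpha(E)$.
\end{proof}

A closed set of measure zero and Hausdorff dimension greater than $\alpha$ has positive Riesz capacity. So Corollary \ref{sharp} fails without ergodicity.

\subsection{Strongly Ces\`aro bounded operators}
Following [CCEL], an operator $T$ is called strongly Ces\`aro bounded if
$$\sum_{k=0}^n|\langle T^kx,x^*\rangle|\le C(n+1)\|x\|\,\|x^*\|,\qquad n\ge0,\quad x\in\x,\quad x^*\in\x^*.$$

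\begin{proposition}
Let $E\subset\T$ be closed. Then $\|T^n\|=o(n)$ for all strongly Ces\`aro bounded operators with $\sigma_u(T)\subset E$ if and only if $E$ has empty interior in $\T$.
\end{proposition}

\begin{proof}
An operator is strongly Ces\`aro bounded if and only if, for some $K\ge4$,
$$\Big\|\sum_{k\in F}\lambda^kT^k\Big\|\le K(1+\max F)$$
for all $\lambda\in\T$ and all nonempty finite sets $F$ of nonnegative integers. After dividing by the cardinality of $F$ and enumerating these sets, this has the form \eqref{G}.

We argue as in Lemma \ref{cesN}, singling out in each product the factor with the largest value of $\max F$. This gives $W_j=K(j+1)$ for $j\ge1$. For a trigonometric polynomial $p$ of degree $L$ and $j>L$, it gives
$$W_j|\widehat{pg}(j)|\le\frac{j+1}{j-L+1}\,S,\qquad S=\sup_{G\subset\Z,\ \lambda\in\T}\Big|\sum_{k\in G}\hat p(k)\lambda^k\Big|.$$
The single factors with $F=j-G$, $G\subset[-L,L]$, give the matching lower bound. So the restriction is regular, and $N(p)=S\ge\frac14\|p\|_A$.

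If $E$ contains an arc, then clearly $\capa(E)>0$. Conversely, suppose that $\capa(E)>0$. Then there are functions $\chi_i$, bounded in $A(\T)$, with supports shrinking to $E$ and $\inf_i|\hat\chi_i(0)|>0$. A weak$^*$ limit point in $A(\T)=\ell^1(\Z)$ is a nonzero continuous function supported in $E$, so $E$ has nonempty interior. The result now follows from Theorem \ref{main}.
\end{proof}

\medskip
{\bf References}
\medskip

[AS] A. Aleman and L. Suciu, {\it On ergodic operator means in Banach spaces}, Integral Equations Operator Theory 85 (2016), 259--287; arXiv:1511.08929.

[Ar] L. Arnold, {\it Polynomial gaps below linear growth for Kreiss bounded semigroups and operators}, arXiv:2608.13397.

[BM] A. Bonilla and V. M\"uller, {\it Kreiss bounded and uniformly Kreiss bounded operators}, Rev. Mat. Complut. 34 (2021), 469--487.

[BD] F. F. Bonsall and J. Duncan, {\it Numerical Ranges II}, Cambridge University Press, 1973.

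[CCEL] G. Cohen, C. Cuny, T. Eisner and M. Lin, {\it Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. 487 (2020), 124035.

[Cu] C. Cuny, {\it Resolvent conditions and growth of powers of operators on $L^p$ spaces}, arXiv:2002.06934.

[FR] O. El-Fallah and T. Ransford, {\it Extremal growth of powers of operators satisfying resolvent conditions of Kreiss--Ritt type}, J. Funct. Anal. 196 (2002), 135--154.

[Fu] B. Fuglede, {\it Le th\'eor\`eme du minimax et la th\'eorie fine du potentiel}, Ann. Inst. Fourier 15 (1965), 65--87.

[Ho] W. Hoeffding, {\it On the distribution of the number of successes in independent trials}, Ann. Math. Statist. 27 (1956), 713--721.

[KT] Y. Katznelson and L. Tzafriri, {\it On power bounded operators}, J. Funct. Anal. 68 (1986), 313--328.

[Ki] S. V. Kislyakov, {\it Quantitative aspect of correction theorems. II}, Zap. Nauchn. Sem. POMI 217 (1994), 83--91; J. Math. Sci. 85 (1997), 1808--1813.

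[LL] Jian Li and Jie Li, {\it Power growth of mean-L-stable operators on Banach spaces}, arXiv:2608.09694.

[LN] C. Lubich and O. Nevanlinna, {\it On resolvent conditions and stability estimates}, BIT 31 (1991), 293--313.

[MSZ] A. Montes-Rodr\'iguez, J. S\'anchez-\'Alvarez and J. Zem\'anek, {\it Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator}, Proc. London Math. Soc. 91 (2005), 761--788.

[N1] O. Nevanlinna, {\it On the growth of the resolvent operators for power bounded operators}, Banach Center Publ. 38 (1997), 247--264.

[N2] O. Nevanlinna, {\it Resolvent conditions and powers of operators}, Studia Math. 145 (2001), 113--134.

[Sh] A. L. Shields, {\it On M\"obius bounded operators}, Acta Sci. Math. (Szeged) 40 (1978), 371--374.

[To] X. Tolsa, {\it Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.

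\end{document}
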